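# The limit Sobolev and Besov regularity of the $p$-Poisson problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirichlet problem for $\Delta_pu=f$ with smooth $f$ in the scales of spaces that govern uniform and adaptive approximation. On every bounded Lipschitz domain in $\mathbb R^d$, the limit regularity in the adaptivity scale of $L_p$ is at least $(1+1/p)\,d/(d-1)$, provided that $d=2$, or $p\le d+2$, or $f$ has no zeros. This extends the theorem of Dahlke and DeVore from the Laplacian to the $p$-Laplacian, and it is sharp on a $C^1$ domain. The corresponding sharp result for the energy norm holds for all $d$ and $p$. On polygons the limit regularity is exactly $2(p'+1/p)$ if $p'$ is not an even integer, whereas it is infinite for the Laplacian. We also compute the limit Sobolev regularity on polyhedral domains, which was left open by Cioica-Licht and Weimar. The main tool is a weighted count of the dyadic cubes on which the equation degenerates.

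## 1 Introduction

Uniform and adaptive approximation methods exploit different kinds of smoothness. Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain and let $1<p<\infty$. With $N$ degrees of freedom, uniform refinement approximates functions from $W^s_p(\Omega)$ in $L_p(\Omega)$ at the rate $N^{-s/d}$. Best $N$-term approximation, the benchmark for adaptive methods, attains the rate $N^{-\alpha/d}$ on the Besov space
$$B^\alpha_{\tau,\tau}(\Omega),\qquad \frac1\tau=\frac\alpha d+\frac1p,\quad\alpha>0;\tag{$*$}$$
see [13]. Following Cioica-Licht and Weimar [6], we assign to a set $S$ of functions the limit indices
$$\overline s_p:=\sup\{s>0 : S\subseteq W^s_p(\Omega)\},\qquad \overline\alpha_p:=\sup\{\alpha>0 : S\subseteq B^\alpha_{\tau,\tau}(\Omega)\text{ with }(*)\}.$$
For errors measured in the energy space $W^1_p(\Omega)$, the relevant scale is $1/\tau=(\alpha-1)/d+1/p$, $\alpha>1$. We denote its limit index by $\overline\alpha^{\,1}_p$.

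For the Poisson equation with smooth right-hand sides these indices are well understood. On $C^1$ domains, Jerison and Kenig [19] and Dahlke and DeVore [9] obtained $\overline s_p\ge1+1/p$ and $\overline\alpha_p\ge(1+1/p)\,d/(d-1)$. Both bounds are sharp [6, 7]. On non-convex polygons, $\overline s_p$ is determined by the largest angle [17], while $\overline\alpha_2=\infty$ [8].

Much less is known for the $p$-Poisson problem
$$\Delta_pu:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f\ \text{ in }\Omega,\qquad u\in W^1_{p,0}(\Omega).\tag{1.1}$$
Savaré [25] proved $\overline s_p\ge\min\{3/2,1+1/p\}$; see also [16]. In the plane, Dahlke, Diening, Hartmann, Scharf and Weimar [10] reached $\overline\alpha_p\ge\min\{2,p'\}$. Later work treats neighbourhoods of a vertex under structural conditions on $f$ [18], interior Besov regularity of order below one for $|\nabla u|^{p-2}\nabla u$ [3], and third derivatives for $p$ near $2$ [4]. For polyhedral domains, $1<p<2$ and $f\in L_{p'}(\Omega)$, the paper [6] establishes an alternative, but leaves open which case occurs and what $\overline s_p$ is.

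The linear arguments rely on the smoothness of solutions inside $\Omega$. For $p\neq2$ this fails on the critical set $\{\nabla u=0\}$, about which little is known. We control the contribution of this set to derivatives of every order. For
$$S(\Omega):=\{u\in W^1_{p,0}(\Omega):\Delta_pu\in C^\infty(\overline\Omega)\}\tag{1.2}$$
we obtain the following exact values.

| Domain | $\overline s_p$ | $\overline\alpha_p$ | $\overline\alpha^{\,1}_p$ |
|---|---|---|---|
| worst Lipschitz or $C^1$ domain | $1+\frac1p$ | $\big(1+\frac1p\big)\frac d{d-1}$ | $1+\frac d{p(d-1)}$ |
| non-convex polygon | $\lambda+\frac2p$ | $2\big(p'+\frac1p\big)$ | $1+\frac2{p-1}+\frac2p$ |

In the first row, the value of $\overline\alpha_p$ is proved if $d=2$ or $p\le d+2$, and for all $d$ and $p$ if only right-hand sides without zeros are admitted. In the second row, $\lambda$ is the exponent of the largest angle. The last two entries of that row are only lower bounds if $p'$ is an even integer. We also answer both questions from [6].

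Section 2 contains the regularity theorem and its proof. In Section 3 we compute the indices. Results quoted from the literature are stated in the appendix.

**Notation.** We write $p'=p/(p-1)$ and $V:=|\nabla u|^{p-2}\nabla u$, so that $\operatorname{div}V=f$. The mean of $g$ over $D$ is $\langle g\rangle_D$. A cube $Q$ has side length $\ell(Q)$ and concentric dilates $\lambda Q$. Its dyadic subcubes of side length $2^{-j}\ell(Q)$ form the family $\mathcal D_j(Q)$. The positive constants $c$ and $C$ may change from line to line.

For an open set $D$ let $D_{k,h}:=\{x : x,x+h,\dots,x+kh\in D\}$ and
$$\omega_k(u,t)_\tau:=\sup_{|h|\le t}\|\Delta_h^ku\|_{L_\tau(D_{k,h})}.$$
We write $u\in N^s_\tau(D)$ if $\omega_k(u,t)_\tau=O(t^s)$ as $t\to0$ for every integer $k>s$. In the range relevant for approximation this means $u\in B^s_{\tau,\infty}(D)$; see (A1).

A Lipschitz domain is *polyhedral* if its boundary is the union of the simplices of a finite simplicial complex. We denote by $\Sigma_i$ the union of the simplices of dimension at most $i$.

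## 2 Main result

Put
$$\sigma_*:=\frac{d-2}{d-1},\qquad s_*:=1+\frac{2}{(p-1)\sigma_*},$$
so that $s_*=\infty$ if $d=2$.

**Theorem 2.1.** *Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, let $1<p<\infty$, and let $u$ solve (1.1) with $f\in C^\infty(\overline\Omega)$. Let $0<\tau\le p$ and $0<s<s_*$.*

*(i) If $s<\min\{p'+1/\tau,\ 1+2/\tau\}$, then $u\in N^s_\tau(D)$ for every open $D\Subset\Omega$.*

*(ii) If $s\le1+1/\tau$, then $u\in N^s_\tau(\Omega)$.*

*(iii) If $\Omega$ is polyhedral, $s<p'+1/\tau$ and $s\le1+2/\tau-1/p$, then $u\in N^s_\tau(\Omega)$.*

*If $p\ge2$ and $f$ has no zeros in $\overline\Omega$, then (ii) holds without the restriction $s<s_*$.*

Some comments precede the proof.

**Remark 2.2.** (i) For $(p-1)(d-2)/d\le\tau\le p-1$, the conditions in part (i) reduce to $s<p'+1/\tau$. This is optimal if $p'$ is not an even integer; see Section 3.2. At $\tau=\infty$, the line $s=p'+1/\tau$ ends in the $C^{p'}$-conjecture for $p>2$. That conjecture is proved in the plane [1], and recent preprints treat $p$ near $2$ [21] and large $p$ [23]. We use none of these results.

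(ii) The restriction $s<s_*$ comes only from the estimate for $p$-harmonic functions in Lemma 2.4. We do not know whether it is necessary.

(iii) Several ingredients are known. The integral estimates in Lemma 2.4 go back to Damascelli and Sciunzi [11] and, for $f=0$, to Sarsa [24]. Separating degenerate from non-degenerate scales and comparing with $p$-harmonic functions is standard; see, e.g., [1, 3]. Lemma 2.7 uses Taylor polynomials in the manner of Yomdin [30], and Lemma 2.10 uses Savaré's localized translations [25]. The new step is Proposition 2.8, which counts the degenerate cubes with arbitrarily small powers of $|V|$ as weights.

### 2.1 Regular and singular cubes

Until the end of Section 2.3 we fix $k\in\mathbb N$ and work in the following local setting.

- $Q_0$ is a cube with $\ell(Q_0)=1$, and $\Pi$ is either empty or a hyperplane.
- $u$ is a local weak solution of $\Delta_pu=f$ in $3Q_0$ with $V\in L_1(3Q_0)$ and $u=0$ on $\Pi$.
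- On each component of $\mathbb R^d\setminus\Pi$, $f$ coincides with a function from $C_0^\infty(\mathbb R^d)$. We write $\|f\|_K$ for the maximum of the $C^K$-norms of these one or two functions.

For a dyadic subcube $Q$ of $Q_0$ put
$$m(Q):=\langle|V|\rangle_{3Q},\qquad o(Q):=\big\langle|V-\langle V\rangle_{3Q}|\big\rangle_{3Q},$$
$$\mu(Q):=\max_{0\le i\le k}\ell(Q)^{i+1}\sup_{3Q\setminus\Pi}|\nabla^if|,\qquad z(Q):=\max\{m(Q),\mu(Q)\}.$$
Passing from $u$ to $\lambda^{1/(p-1)}u(x_0+r\,\cdot)/r$ turns $V$ into $\lambda V(x_0+r\,\cdot)$ and $f$ into $\lambda rf(x_0+r\,\cdot)$. On corresponding cubes this multiplies all four numbers by $\lambda$. Hence we may *normalize* any cube $R$ so that $\ell(R)=z(R)=1$. The case $z(R)=0$ will always be trivial. By (A2),
$$\sup_{2R}|V|\le Cz(R),\qquad z(Q)\le Cz(R)\quad\text{for all dyadic }Q\subseteq R.\tag{2.1}$$

**Lemma 2.3.** *There is $\kappa=\kappa(d,p)>0$ such that the conditions*
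$$o(Q)<\kappa\,m(Q),\qquad\mu(Q)<m(Q)\tag{2.2}$$
*imply $|\nabla^ku|\le C\,\ell(Q)^{1-k}m(Q)^{1/(p-1)}$ on $2Q\setminus\Pi$.*

*Proof.* Normalize $Q$. By (A2), $V$ obeys a uniform Hölder bound on $\frac{11}4Q$. Its mean distance from a constant vector of length at least $1-\kappa$ is less than $\kappa$. For small $\kappa$ this forces $|V|\ge1/2$ on $\frac52Q$. There the equation is uniformly elliptic, and its coefficients are smooth functions of the Hölder continuous field $\nabla u$. The claim follows by iterating the Schauder estimates, in the interior and on either side of $\Pi$. ∎

We fix this $\kappa$. A cube is *regular* if it satisfies (2.2), and *singular* otherwise.

**Lemma 2.4.** *Let $3R\cap\Pi=\emptyset$ and $c_0>0$. Assume that $1<\sigma<2$, or that $f=0$ and $\sigma_*<\sigma<2$. Then, for all $j\ge1$,*
$$\sum_{Q\in\mathcal D_j(R):\ o(Q)\ge c_0m(Q)}m(Q)^\sigma\le C\,2^{j(d-2)}z(R)^\sigma,$$
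*where $C=C(d,p,\sigma,c_0)$.*

*Proof.* Normalize $R$. We first show that $G:=|V|^{\sigma/2-1}V$ satisfies
$$\int_{2R}|\nabla G|^2\le C.\tag{2.3}$$
By (A3), the Jacobian matrix $M$ of $V$ is locally square integrable. It vanishes a.e. on $\{V=0\}$. On $\{V\ne0\}$ the function $u$ is smooth, and
$$M=|\nabla u|^{p-2}A\,\nabla^2u,\qquad A:=I+(p-2)\,e\otimes e,\qquad e:=V/|V|.$$
Thus $T:=A^{-1/2}MA^{1/2}$ is symmetric. Since $Ae=(p-1)e$, we have, with the Frobenius norm,
$$\operatorname{tr}M^2=|T|^2\ge c|M|^2,\qquad e\cdot M^2e=|Te|^2,\qquad\operatorname{tr}T=f.$$
Always $|Te|\le|T|$. If $\operatorname{tr}T=0$, then $|Te|^2\le\frac{d-1}d|T|^2$. Under either assumption on $\sigma$ we therefore get
$$\operatorname{tr}M^2-(2-\sigma)\,e\cdot M^2e\ge c|M|^2.\tag{2.4}$$

Take $\varphi\in C_0^\infty(\frac52R)$ with $\varphi=1$ on $2R$. Put $\psi:=\max\{|V|,\varepsilon\}^{\sigma-2}$ and $X:=\varphi^2\psi V$. Integration by parts gives
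$$\int\operatorname{tr}(M\,\nabla X)=\int f\operatorname{div}X=-\int X\cdot\nabla f.$$
The integrand on the left equals
$$\varphi^2\psi\big(\operatorname{tr}M^2-(2-\sigma)\mathbf 1_{\{|V|>\varepsilon\}}\,e\cdot M^2e\big)+2\varphi\psi\,\nabla\varphi\cdot MV.$$
By (2.4) and Young's inequality,
$$\int\varphi^2\psi|M|^2\le C\int|V|^\sigma|\nabla\varphi|^2+C\int\varphi^2|V|^{\sigma-1}|\nabla f|,$$
where the last term is absent if $f=0$. The right-hand side is bounded by (A2). As $|\nabla(\psi^{1/2}V)|^2\le C\psi|M|^2$, letting $\varepsilon\to0$ proves (2.3).

Now put $q:=2/\sigma>1$, so that $V=|G|^{q-1}G$. Note that $q<2d/(d-2)$ if $d\ge3$. With $g:=\langle G\rangle_{3Q}$ we have $|g|^q\le m(Q)$ and
$$\big|V-|g|^{q-1}g\big|\le C(|G|+|g|)^{q-1}|G-g|.$$
The inequalities of Hölder and Sobolev–Poincaré yield
$$o(Q)\le C\,m(Q)^{1-\sigma/2}\,\ell(Q)\,\langle|\nabla G|^2\rangle_{3Q}^{1/2}.$$
If $o(Q)\ge c_0m(Q)$, it follows that $m(Q)^\sigma\le C\ell(Q)^{2-d}\int_{3Q}|\nabla G|^2$. The cubes $3Q$ lie in $2R$ and have bounded overlap, so (2.3) completes the proof. ∎

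### 2.2 Counting the singular cubes

In this subsection we fix $\sigma>0$ and
$$\gamma>\max\{d-1-\sigma,\ d-2,\ d-2\sigma/\sigma_*\},\tag{2.5}$$
where the third entry is omitted if $d=2$. We write
$$Z_j(R):=\sum_{Q\in\mathcal D_j(R)\text{ singular}}z(Q)^\sigma.$$
The next three lemmas treat the cubes on which $f$ is negligible, those on which $f$ is dominant, and the remaining ones.

**Lemma 2.5.** *There are $n\in\mathbb N$ and $\delta\in(0,1)$, depending only on $d,p,k,\sigma,\gamma$, such that $\mu(R)\le\delta\,m(R)$ implies $Z_n(R)\le\frac12\,2^{n\gamma}z(R)^\sigma$.*

*Proof.* Choose $\sigma_1\in(\sigma_*,1)$ with $\gamma_1:=\max\{d-2,\,d-2\sigma/\sigma_1\}<\gamma$. For a $p$-harmonic function with $m(R)\le1$, Lemma 2.4 with exponent $\sigma_1$ gives
$$\sum_{Q\in\mathcal D_n(R):\ o(Q)\ge\kappa m(Q)}m(Q)^\sigma\le C\,2^{n\gamma_1}.\tag{2.6}$$
Here we use (2.1) if $\sigma\ge\sigma_1$, and Hölder's inequality over the $2^{nd}$ cubes otherwise. Fix $n$ so large that the right-hand side is at most $\frac142^{n\gamma}$.

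Suppose that no $\delta$ works. After normalization we obtain a sequence of solutions with $m(R)=1$, $\mu(R)\to0$ and $Z_n(R)>\frac122^{n\gamma}$. By (A2), along a subsequence the gradients converge locally uniformly in $3R$ to the gradient of a $p$-harmonic function $w$ with $m(R)\le1$. We may also assume that the singular cubes in $\mathcal D_n(R)$ are the same throughout the sequence.

For such a cube $Q$, the numbers $z(Q)$ converge to the value $m(Q)$ of $w$. Moreover, $w$ satisfies $o(Q)\ge\kappa m(Q)$. Indeed, either this inequality holds infinitely often along the sequence, or $m(Q)\le\mu(Q)\to0$. This contradicts (2.6). ∎

**Lemma 2.6.** *If $3R\cap\Pi=\emptyset$ and*
$$z(R)\le L\,\ell(R)\inf_{3R}|f|,\tag{2.7}$$
*then $Z_j(R)\le C_L\,2^{j\gamma}z(R)^\sigma$ for all $j\ge0$. This requires only $\gamma>\max\{d-1-\sigma,\,d-2\}$.*

*Proof.* Normalize $R$ and let $Q\in\mathcal D_j(R)$, $j\ge1$. On $3R$ the function $f$ has constant sign and $|f|\ge1/L$. Testing $\operatorname{div}(V-\langle V\rangle_{3Q})=f$ with a bump function on $3Q$ gives $o(Q)\ge c\,2^{-j}$. Hence
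$$\mu(Q)\le2^{-j}\le C\,o(Q)\le2C\,m(Q).$$
In particular $z(Q)\le Cm(Q)$, and every singular $Q$ satisfies $o(Q)\ge c_0m(Q)$ with a fixed $c_0>0$.

Choose $\sigma_1\in(1,2)$ with $d-2+\sigma_1-\sigma\le\gamma$. Since $c\,2^{-j}\le m(Q)\le C$, we have
$$z(Q)^\sigma\le C\max\{1,2^{j(\sigma_1-\sigma)}\}\,m(Q)^{\sigma_1}.$$
Now apply Lemma 2.4 with exponent $\sigma_1$. ∎

**Lemma 2.7.** *Let $\gamma_1>d-1-\sigma$. There are $K>k$, $L_0$ and $C$ with the following property. If $\|f\|_{C^K(\mathbb R^d)}\le1$ and $j\ge0$, then the cubes $R\in\mathcal D_j(Q_0)$ with*
$$\mu(R)>L_0\,\ell(R)\inf_{3R}|f|\tag{2.8}$$
*satisfy $\sum_R\mu(R)^\sigma\le C\,2^{j\gamma_1}$.*

*Proof.* Let $\eta:=\min\{1,\gamma_1-(d-1-\sigma)\}$ and fix an integer $K>\max\{k,1/(\eta\sigma)\}$. Put $\ell:=2^{-j}$ and $\varrho:=2^{-\lceil\eta j\rceil}\ge\ell$. For a dyadic cube $Q'$ of side length $\varrho$, let $P$ be the Taylor polynomial of $f$ of degree $K-1$ at its centre. If $R\subseteq Q'$ has side length $\ell$, then Taylor's theorem and Markov's inequality for polynomials give
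$$\mu(R)\le C_1\ell\big(\sup_{3R}|P|+\varrho^K\big),\qquad\inf_{3R}|f|\ge\inf_{3R}|P|-C_1\varrho^K.$$
Set $L_0:=4C_1+1$. Then (2.8) implies
$$\sup_{3R}|P|\le4C_1\varrho^K\qquad\text{or}\qquad\sup_{3R}|P|>2\inf_{3R}|P|.$$
All cubes of the first kind together contribute at most $C\ell^{-d}(\ell\varrho^K)^\sigma\le C\ell^{1-d+\sigma}$.

A cube of the second kind satisfies $\ell\sup_{3R}|\nabla P|\ge c\sup_{3R}|P|$. By Markov's inequality, a subset of $3R$ of measure at least $c\ell^d$ therefore lies in
$$H:=\bigcup_{i=1}^d\{x\in3Q':\ell\,|\partial_iP(x)|\ge c\,|P(x)|\}.$$
On almost every line parallel to the $i$-th axis we have $\partial_iP/P=\sum_\zeta(x_i-\zeta)^{-1}$, where $\zeta$ runs through fewer than $K$ complex zeros. So the $i$-th set meets this line in length at most $C\ell$, and $|H|\le C\ell\varrho^{d-1}$.

Thus $Q'$ contains at most $C(\varrho/\ell)^{d-1}$ cubes of the second kind, and $Q_0$ contains at most $C\ell^{1-d}/\varrho$. Since $\mu(R)\le\ell$, they contribute at most $C\ell^{1-d+\sigma-\eta}\le C\,2^{j\gamma_1}$. ∎

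Let $\mathcal T$ consist of $Q_0$ and of all singular dyadic subcubes of $Q_0$ whose ancestors are all singular. Put $\mathcal T_j:=\mathcal T\cap\mathcal D_j(Q_0)$.

**Proposition 2.8.** *Under (2.5) there are $K$ and $C$, depending only on $d,p,k,\sigma,\gamma$, such that*
$$\sum_{Q\in\mathcal T_j}z(Q)^\sigma\le C\,2^{j\gamma}\big(m(Q_0)+\|f\|_K\big)^\sigma,\qquad j\ge0.\tag{2.9}$$

*Proof.* Take $n,\delta$ from Lemma 2.5. Fix $\gamma_1\in(d-1-\sigma,\gamma)$ and take $K,L_0$ from Lemma 2.7. By homogeneity we may assume $m(Q_0)+\|f\|_K=1$.

Call $R$ *weakly forced* if $\mu(R)\le\delta m(R)$, and *strongly forced* if Lemma 2.6 applies with $L=L_0/\delta$. Call $R$ *exceptional* if it is neither. An exceptional cube satisfies $z(R)\le\mu(R)/\delta$. Hence it satisfies (2.8), unless $3R$ meets $\Pi$. The latter happens for at most $C2^{j(d-1)}$ cubes of generation $j$, each with $\mu(R)\le2^{-j}$. Applying Lemma 2.7 on each side of $\Pi$, we find
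$$\sum_{R\in\mathcal D_j(Q_0)\text{ exceptional}}z(R)^\sigma\le C\,2^{j\gamma_1}.\tag{2.10}$$

Let $\mathcal S_i$ be the set of cubes in $\mathcal T_{in}$ that have no strongly forced ancestor in the generations $0,n,\dots,(i-1)n$. Put
$$a_i:=2^{-in\gamma}\sum_{R\in\mathcal S_i}z(R)^\sigma.$$
Every cube of $\mathcal S_{i+1}$ is singular and lies in a weakly forced or exceptional cube of $\mathcal S_i$. By Lemma 2.5, (2.1) and (2.10),
$$a_{i+1}\le\tfrac12a_i+C\,2^{-in(\gamma-\gamma_1)}.$$
Since $a_0\le1$, it follows that $\sum_ia_i\le C$.

Given $Q\in\mathcal T_j$ with $j\ge1$, let $i\le j/n$ be maximal such that $Q$ lies in some $R\in\mathcal S_i$. Then $j-in<n$, or $R$ is strongly forced. In both cases $Z_{j-in}(R)\le C2^{(j-in)\gamma}z(R)^\sigma$, by (2.1) and Lemma 2.6, respectively. So the sum in (2.9) is at most $C2^{j\gamma}\sum_ia_i$. ∎

### 2.3 From cubes to smoothness

**Lemma 2.9.** *Let $\tau>0$, $0<s<k$, and*
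$$\sigma=\frac\tau{p-1},\qquad\gamma=d-(s-1)\tau.\tag{2.11}$$
*Suppose that $\sum_{Q\in\mathcal T_j}z(Q)^\sigma\le\Lambda\,2^{j\gamma}$ for all $j\ge0$. If $0<2k|h|\le1$, then*
$$\int_{\{x\in Q_0:\ [x,x+kh]\cap\Pi=\emptyset\}}|\Delta_h^ku|^\tau\le C\Lambda\,|h|^{s\tau}.$$

*Proof.* For $x$ in the domain of integration, let $Q$ be the smallest cube of $\mathcal T$ with $x\in Q$ and $\ell(Q)\ge2k|h|$. We claim that
$$|\Delta_h^ku(x)|\le C|h|^k\ell(Q)^{1-k}z(Q)^{1/(p-1)}.$$
If $\ell(Q)<4k|h|$, this follows from the gradient bound in (2.1). Otherwise, either $Q=Q_0$ is regular, or the child of $Q$ containing $x$ is regular. The double of that regular cube contains $[x,x+kh]$, and Lemma 2.3 gives the claim.

Consequently the integral is at most
$$C\Lambda|h|^{k\tau}\sum_{j\ge0:\ 2^{-j}\ge2k|h|}2^{j((k-1)\tau-d+\gamma)}.$$
As $(k-1)\tau-d+\gamma=(k-s)\tau>0$, this is at most $C\Lambda|h|^{s\tau}$. ∎

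With the choice (2.11), condition (2.5) is equivalent to
$$s<\min\{p'+1/\tau,\ 1+2/\tau,\ s_*\}.\tag{2.12}$$

### 2.4 The boundary

We return to (1.1), at first with $f\in L_{p'}(\Omega)$ only.

**Lemma 2.10.** *We have $\int_{\{x\in\Omega:\ \operatorname{dist}(x,\partial\Omega)<t\}}|\nabla u|^p\le Ct$ for all $t>0$.*

*Proof.* Extend $u$ by zero. We can cover $\partial\Omega$ by finitely many balls $B$, each with a unit vector $e$ such that for small $t$ the following holds: if $x\in2B$ lies outside $\Omega$ or within distance $ct$ of $\partial\Omega$, then $x+te\notin\overline\Omega$.

Take $\varphi\in C_0^\infty(2B)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B$. Put $u_t:=u(\cdot+te)$ and $v:=\varphi u_t+(1-\varphi)u\in W^1_{p,0}(\Omega)$. Since $\|u_t-u\|_{L_p}\le Ct$, convexity and a change of variables give
$$\int|\nabla v|^p\le\int\big(\varphi|\nabla u_t|^p+(1-\varphi)|\nabla u|^p\big)+Ct\le\int|\nabla u|^p+Ct.$$
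The equation gives $-\int V\cdot\nabla(v-u)=\int f(v-u)\le Ct$. Hence
$$\int\Big(\tfrac1p|\nabla v|^p-\tfrac1p|\nabla u|^p-V\cdot\nabla(v-u)\Big)\le Ct.$$
The integrand is non-negative. On the part of $B$ within distance $ct$ of $\partial\Omega$ we have $v=0$, so there it equals $|\nabla u|^p/p'$. ∎

We now treat two cases at once:

- $\Sigma:=\partial\Omega$ and $\nu:=1$;
- $\Omega$ is polyhedral, $\Sigma:=\Sigma_{d-2}$ and $\nu:=2$.

Take a Whitney decomposition of $\mathbb R^d\setminus\Sigma$, subdivide its cubes a fixed large number of times, and let $\mathcal W$ consist of the resulting cubes that meet $\Omega$. For $W\in\mathcal W$, either $3W\Subset\Omega$, or $3W$ lies in a ball $B$ of comparable size for which $\Omega\cap B$ is a half-ball. In the latter case we let $\Pi$ be the bounding hyperplane and extend $u$ and $f$ to $B$ by odd reflection. The equation then holds in $B$. Put
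$$a(W):=\big\langle|\nabla u|^p+\ell(W)^{p'}(1+|f|)^{p'}\big\rangle_{3W},$$
$$E(t):=\int_{\{x\in\Omega:\ \operatorname{dist}(x,\Sigma)<t\}}\big(|\nabla u|^p+t^{p'}(1+|f|)^{p'}\big).$$
By Lemma 2.10, $E(t)=O(t)$ as $t\to0$.

**Lemma 2.11.** *Let $0<\tau\le p$ and $E(t)=O(t^b)$ with $b>0$. Put*
$$s_0:=1+\frac bp+\nu\Big(\frac1\tau-\frac1p\Big).$$
*Suppose that, for some positive $s_1\ne s_0$ and all $W\in\mathcal W$ with $\ell(W)\ge2k|h|$,*
$$\int_{W\cap\Omega_{k,h}}|\Delta_h^ku|^\tau\le C\,\ell(W)^{d+\tau}\Big(\frac{|h|}{\ell(W)}\Big)^{s_1\tau}a(W)^{\tau/p}.\tag{2.13}$$
*Then $\omega_k(u,t)_\tau=O(t^{\min\{s_0,s_1\}})$ on $\Omega$.*

*Proof.* At most $Ct^{\nu-d}$ cubes of $\mathcal W$ have side length $t$, and their numbers $a(W)$ sum to at most $Ct^{-d}E(Ct)$. By Hölder's inequality these cubes contribute at most $C(|h|/t)^{s_1\tau}t^{s_0\tau}$. The sum over the dyadic $t$ with $2k|h|\le t\le C$ is at most $C|h|^{\min\{s_0,s_1\}\tau}$.

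The smaller cubes lie within distance $C|h|$ of $\Sigma$, in a set of measure at most $C|h|^\nu$. Using the zero extension of $u$, we see that the integral of $|\Delta_h^ku|^p$ over this set is at most $C|h|^pE(C|h|)$. By Hölder's inequality these cubes contribute at most $C|h|^{s_0\tau}$. ∎

*Proof of Theorem 2.1.* Fix an integer $k>s$ and extend $f$ to a function in $C_0^\infty(\mathbb R^d)$. Part (i) follows from Proposition 2.8, Lemma 2.9 and a finite covering of $\overline D$.

In (ii) and (iii) we use Lemma 2.11 with $b=1$. This gives $s_0=1+1/\tau$ and $s_0=1+2/\tau-1/p$, respectively. In both cases $s\le s_0$, and $s$ satisfies (2.12). Choose $s_1\in(s,k)$, $s_1\ne s_0$, that still satisfies (2.12), and define $\sigma,\gamma$ by (2.11) with $s_1$ in place of $s$.

Rescale $W\in\mathcal W$ to unit size, keeping the values of $V$. The new right-hand side has $\|\cdot\|_K$-norm at most $C\ell(W)$, so (2.9) reads
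$$\sum_{Q\in\mathcal T_j}z(Q)^\sigma\le C\,2^{j\gamma}\big(m(W)+\ell(W)\big)^\sigma\le C\,2^{j\gamma}a(W)^{\tau/p}.\tag{2.14}$$
Lemma 2.9 turns this into (2.13), and Lemma 2.11 proves (ii) and (iii).

For the last assertion, let $p\ge2$ and $\Sigma=\partial\Omega$. We may assume $f<0$ on $\overline\Omega$, so that $u>0$ in $\Omega$. It suffices to prove (2.14), uniformly in $W$, for every $\gamma>\max\{d-1-\sigma,d-2\}$. Write $t=\ell(W)$. Below we fix a large $\Lambda$ and a small $t_0$.

If $m(W)\le\Lambda t$, or if $W$ is one of the finitely many cubes with $t>t_0$, then $W$ satisfies (2.7) with a uniform $L$. In this case Lemma 2.6 gives (2.14).

Now let $m(W)>\Lambda t$ and $t\le t_0$. For large $\Lambda$ we have $z(W)=m(W)$. Let $y\in\partial\Omega$ be nearest to $W$ and put $B:=B(y,C_1t)$. Let $w$ be the $p$-harmonic function on $\Omega\cap B$ with the boundary values of $u$. It is positive and vanishes on $\partial\Omega\cap B$. For large $C_1$ and small $t_0$, (A5) and Harnack's inequality provide $\lambda>0$ with
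$$\lambda\le|\nabla w|\le C\lambda\quad\text{on }3W.$$
Testing both equations with $u-w$ and using $p\ge2$, we get
$$\langle|\nabla u-\nabla w|^p\rangle_{3W}^{1/p}\le Ct^{1/(p-1)}\le C\big(m(W)/\Lambda\big)^{1/(p-1)}.\tag{2.15}$$
For large $\Lambda$ this implies $\lambda^{p-1}\ge c\,m(W)$, with $c$ independent of $\Lambda$.

If $|\nabla u|<\lambda/4$ at some point of $2W$, then (A2) gives $|\nabla u|<\lambda/2$ on a ball of radius $ct$. This contradicts (2.15) once $\Lambda$ is large. Hence $|V|\ge c\,m(W)$ on $2W$.

By (A2) again, all cubes of $\mathcal D_{n_0}(W)$ are regular for some $n_0$ independent of $W$. So $\mathcal T_j=\emptyset$ for $j\ge n_0$, and (2.14) follows from (2.1). ∎

## 3 Examples

Unless stated otherwise, the indices refer to the set $S(\Omega)$ from (1.2). On both adaptivity scales we have $\tau<p$ and $\alpha>d(1/\tau-1)$. By (A1), a solution thus belongs to $B^\alpha_{\tau,\tau}(\Omega)$ as soon as it belongs to $N^s_\tau(\Omega)$ for some $s>\alpha$.

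### 3.1 Lipschitz and $C^1$ domains

**Theorem 3.1.** *Let $d\ge2$ and $1<p<\infty$. On every bounded Lipschitz domain,*
$$\overline s_p\ge1+\frac1p,\qquad\overline\alpha^{\,1}_p\ge1+\frac d{p(d-1)}.$$
*If $d=2$ or $p\le d+2$, then also*
$$\overline\alpha_p\ge\Big(1+\frac1p\Big)\frac d{d-1}.$$
*For the solutions whose right-hand side has no zeros in $\overline\Omega$, all three bounds hold for all $d$ and $p$. There is a bounded $C^1$ domain, independent of $p$, on which all these bounds are equalities.*

*Proof.* The three numbers are the values of the smoothness parameter at which the three scales meet the line $s=1+1/\tau$. The first two are less than $s_*$. The third is at most $s_*$ if and only if
$$(d-2)p^2\le d(d-1)p+d(d-2).$$
This holds for $d=2$ and for $p\le d+2$. The lower bounds therefore follow from Theorem 2.1.

For the upper bounds we combine Costabel's domain from (A6) with the interpolation argument of [6]. Let $f=1$, and suppose that $u\in B^s_{\tau,\tau}(\Omega)$ for some $\tau\le p$ and $s>1+1/\tau$. We know that $u\in B^{1+1/p-\varepsilon}_{p,p}(\Omega)$ for all $\varepsilon>0$. By interpolation, $u\in W^r_\varrho(\Omega)$ for some
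$$\max\{1,p-1\}<\varrho\le p,\qquad1+1/\varrho<r<2.$$
By (A6), $\nabla u$ has trace zero. Let $\Omega_t$ be the boundary layer of width $t$. The fractional Hardy inequality [17, Section 1.4.4] gives $\int_{\Omega_t}|\nabla u|^\varrho\le Ct^{(r-1)\varrho}$. By Hölder's inequality,
$$t^{-1}\int_{\Omega_t}|\nabla u|^{p-1}\to0\qquad(t\to0).$$
Testing (1.1) with $\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/t\}$ and letting $t\to0$ now yields $\int_\Omega f=0$, a contradiction. ∎

**Remark 3.2.** For $d=3$ the proof covers all $p\le3+2\sqrt3$. In general it gives $\overline\alpha_p\ge\min\{s_*,(1+1/p)\,d/(d-1)\}$. For $d\ge3$, large $p$ and right-hand sides with zeros, the worst-case value of $\overline\alpha_p$ remains open.

### 3.2 Besov regularity on polygonal and polyhedral domains

On polygons the limit is set by the critical set of $u$ and does not depend on the angles.

**Theorem 3.3.** *Assume that $p'$ is not an even integer. On every bounded Lipschitz domain,*
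$$\overline\alpha_p\le\frac d{d-1}\Big(p'+\frac1p\Big),\qquad\overline\alpha^{\,1}_p\le1+\frac d{d-1}\Big(\frac1{p-1}+\frac1p\Big).$$
*Both bounds are equalities on every polygonal Lipschitz domain in $\mathbb R^2$. The first is also an equality on every polyhedral Lipschitz domain in $\mathbb R^3$ if $\frac{1+\sqrt5}2\le p\le\frac{3+\sqrt{21}}2$.*

*Proof.* The two numbers are the values of $\alpha$ at which the adaptivity scales meet the line $s=p'+1/\tau$. For $d=2$, the other conditions of Theorem 2.1(iii) hold strictly along both scales. For $d=3$, on the scale $(*)$, they hold strictly when
$$\alpha<\min\{3+3/p,\ 1+4/(p-1)\}.$$
In the stated range of $p$ this minimum is at least $\frac32(p'+1/p)$. This proves the lower bounds.

For the upper bounds we use a radial version of the classical solution $|x_1|^{p'}$; compare [29]. Assume $B(0,2r_0)\Subset\Omega$. For a Lipschitz function $g$ with compact support in $(0,2r_0)$, put
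$$u(x):=-\int_{|x|}^\infty|g(r)|^{p'-2}g(r)\,dr.\tag{3.1}$$
Then $V=g(|x|)\,x/|x|$ and $\Delta_pu=g'(|x|)+(d-1)g(|x|)/|x|$. Choose $g$ smooth with $g(r)=r-r_0$ near $r_0$. Then $u\in S(\Omega)$, and near the sphere $|x|=r_0$ we have $u=\text{const}+\big||x|-r_0\big|^{p'}/p'$.

Let $|y|=r_0$ and $y_1\ge r_0/2$. As $t\to0$,
$$t^{-p'}\Delta^k_{te_1}u(y+t\xi e_1)\to\frac{(y_1/r_0)^{p'}}{p'}\,\big(\Delta_1^k|\cdot|^{p'}\big)(\xi),$$
uniformly in $y$ and for bounded $\xi\in\mathbb R$. The limit is not identically zero. Otherwise, by homogeneity, all $k$-th differences of $|\cdot|^{p'}$ would vanish, and this function would be a polynomial.

Hence $\omega_k(u,t)_\tau\ge c\,t^{p'+1/\tau}$ for every $k$ and small $t$. By (A1), $u$ belongs to no space of either scale with $\alpha>p'+1/\tau$. ∎

**Remark 3.4.** The lower bounds hold for even $p'$ as well. On polygons, $\overline\alpha_p\to5$ as $p\to2$, although $\overline\alpha_2=\infty$.

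### 3.3 Sobolev regularity on polyhedral domains

Let $\Omega$ be polyhedral and let $F$ be a boundary simplex of dimension at most $d-2$. Near the relative interior points of $F$, the domain is a translate of a cone $\Gamma_F$. By (A5), this cone carries a positive $p$-harmonic function $v_F$ with zero boundary values. It is constant in the directions along $F$ and homogeneous of some degree $\lambda_F>0$. Put
$$s_F:=\lambda_F+\frac{d-\dim F}p,\qquad s_\Omega:=\min_Fs_F.$$
For a polygon with largest angle $\vartheta$ we have $s_\Omega=\lambda+2/p$, where $\lambda$ is the classical sector exponent (see [2]) given by
$$\frac\vartheta\pi=1+\frac{1-\lambda}{\sqrt{\lambda^2-\lambda\,(p-2)/(p-1)}}.$$

**Theorem 3.5.** *Let $\Omega\subseteq\mathbb R^d$, $d\ge2$, be a bounded polyhedral Lipschitz domain.*

*(i) For $1<p\le2$, the set of solutions with $f\in L_{p'}(\Omega)$ has*
$$\overline s_p=\min\{2,s_\Omega\}\ge1+1/p.$$
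*In particular, the second case of [6, Theorem 3.6] always occurs.*

*(ii) Let $1<p<\infty$ and $s_\Omega<1+2/p$, as is the case for every non-convex polygon. Then $\overline s_p(S(\Omega))=s_\Omega$.*

*Proof. Upper bounds.* Let $f=-1$, and suppose $u\in W^s_p(\Omega)$ for some non-integer $s\in(1,1+2/p)$. Fix $F$ and let $U_t$ be its $t$-neighbourhood in $\Omega$. Extend $\nabla u$ to a field in $W^{s-1}_p(\mathbb R^d)$. On the planes orthogonal to $F$, whose dimension exceeds $(s-1)p$, apply Sobolev's embedding and Hölder's inequality. This gives $\int_{U_t}|\nabla u|^p\le Ct^{(s-1)p}$. The boundary condition and Poincaré's inequality then yield $\int_{U_t}u^p\le Ct^{sp}$.

Near a relative interior point $y$ of $F$, the supersolution $u$ dominates its $p$-harmonic replacement. By (A5), the latter dominates $c\,v_F(\cdot-y)$. Hence $\int_{U_t}u^p\ge c\,t^{s_Fp}$, and so $s\le s_F$.

By Theorem 3.1 we may take any $s\in(1,1+1/p)$ here, so $s_\Omega\ge1+1/p$. We also get $\overline s_p\le s_\Omega$ whenever $s_\Omega<1+2/p$.

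It remains to see that $\overline s_p\le2$ in (i). Use (3.1) with a Lipschitz $g\ge0$ such that, on some interval, $g^{1/(p-1)}$ is positive and belongs to no space $W_p^{1+\varepsilon}$. Then $\Delta_pu$ is bounded, but $u\notin W_p^{2+\varepsilon}(\Omega)$ for every $\varepsilon>0$.

*Lower bounds.* Let $\Sigma=\Sigma_{d-2}$. We claim that in both (i) and (ii)
$$E(t)=O(t^b)\qquad\text{for all }0<b<\min\{2,(s_\Omega-1)p\}.\tag{3.2}$$
The term of $E(t)$ that contains $f$ is $O(t^2)$ in both cases. Let $E_i(r)$ be the integral of $|\nabla u|^p$ over the $r$-neighbourhood of $\Sigma_i$ in $\Omega$, with $E_{-1}:=0$. We prove $E_i(r)=O(r^b)$ by induction on $i\le d-2$.

Let $r$ be small, let $\dim F=i$, and let $y\in F$ have distance at least $C_1r$ from $\Sigma_{i-1}$. For large $C_1$, the domain agrees with $y+\Gamma_F$ in $B(y,r)$. Let $w$ be the $p$-harmonic replacement of $u$ in $D:=\Omega\cap B(y,r)$. Then $\int_D|\nabla w|^p\le\int_D|\nabla u|^p$. Testing with $u-w$ gives, for every $\varepsilon>0$,
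$$\int_D|\nabla u-\nabla w|^p\le\varepsilon\int_D|\nabla u|^p+C_\varepsilon r^{p'}\int_D|f|^{p'}.$$
Local boundedness, the comparison principle and (A5) show that
$$|w(x)|\le Cr\,\langle|\nabla w|^p\rangle_D^{1/p}\,v_F\Big(\frac{x-y}r\Big)\quad\text{in }\Omega\cap B(y,2cr).$$
By Caccioppoli's inequality, for small $\theta$,
$$\int_{B(y,cr)\cap U_{\theta r}}|\nabla w|^p\le C\theta^{(s_F-1)p}\int_D|\nabla u|^p.$$
Summing over a maximal $(cr/2)$-separated set of such points $y$ in each $F$, we arrive at
$$E_i(\theta r)\le E_{i-1}\big((C_1+1)r\big)+C\big(\theta^{(s_\Omega-1)p}+\varepsilon\big)E_i(r)+C_\varepsilon r^2.$$
Choose $\theta$ and then $\varepsilon$ so that the coefficient of $E_i(r)$ is at most $\theta^b/2$. Iteration gives $E_i(r)=O(r^b)$, which proves (3.2).

Now apply Lemma 2.11 with $\tau=p$, so that $s_0=1+b/p$. In case (i), estimate (2.13) holds with $k=s_1=2$ by (A4). In case (ii), it holds for every $s_1<1+2/p$ and $k>s_1$, as in the proof of Theorem 2.1. Letting $b$ tend to its upper bound in (3.2) completes the proof. ∎

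## Appendix: Facts from function space and regularity theory

**(A1) Besov spaces** ([15], [28, Section 1.11.9], [20]). Let $\Omega$ be a bounded Lipschitz domain and $d\max\{1/\tau-1,0\}<s<k$. Then $u\in B^s_{\tau,\infty}(\Omega)$ if and only if $u\in L_{\max\{1,\tau\}}(\Omega)$ and $\omega_k(u,t)_\tau=O(t^s)$. Moreover,
$$B^{s+\varepsilon}_{\tau,\infty}(\Omega)\hookrightarrow B^s_{\tau,\tau}(\Omega)\hookrightarrow B^s_{\tau,\infty}(\Omega),$$
and $B^s_{p,p}(\Omega)=W^s_p(\Omega)$ for non-integer $s>0$. By complex interpolation, the set of points $(1/\tau,s)$ with $u\in B^s_{\tau,\tau}(\Omega)$ is convex.

In (A2)–(A4), $Q$ is a unit cube and $u$ is a local weak solution of $\Delta_pu=f$ in $3Q$.

**(A2) Hölder continuity of the gradient** ([14, 27]). There is $\beta=\beta(d,p)>0$ such that, for every $\lambda<3$,
$$\|\nabla u\|_{C^\beta(\lambda Q)}\le C(d,p,\lambda)\big(\|V\|_{L_1(3Q)}+\|f\|_{L_\infty(3Q)}\big)^{1/(p-1)}.$$
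This is usually stated with $\|\nabla u\|_{L_p}$ on the right. The standard interpolation and absorption argument lowers the exponent from $p$ to $p-1$.

**(A3) Differentiability of $V$** ([5, Theorem 2.1]). If $f\in L_{2,\mathrm{loc}}(3Q)$, then $V\in W^1_{2,\mathrm{loc}}(3Q)$.

**(A4) Second derivatives** ([12]). If $1<p\le2$, then
$$\int_{2Q}|\nabla^2u|^p\le C\int_{3Q}\big(|\nabla u|^p+|f|^{p'}\big).$$

**(A5) Positive $p$-harmonic functions** ([22, Theorem 2 and Lemma 4.28]). Let $\Omega$ be a Lipschitz domain, $y\in\partial\Omega$, and $r$ less than the localization radius of $\Omega$. Let $v,w$ be positive and $p$-harmonic in $\Omega\cap B(y,r)$ and vanish continuously on $\partial\Omega\cap B(y,r)$. Then, for $x,x'\in\Omega\cap B(y,cr)$,
$$c\,w(x)\le\operatorname{dist}(x,\partial\Omega)\,|\nabla w(x)|\le C\,w(x),$$
$$\Big|\log\frac{v(x)}{w(x)}-\log\frac{v(x')}{w(x')}\Big|\le C\Big(\frac{|x-x'|}r\Big)^\beta.$$
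The constants $c,C,\beta>0$ depend only on $d$, $p$ and the Lipschitz constant.

On a cone that is a Lipschitz epigraph, exhaustion produces a positive $p$-harmonic function with zero boundary values. The second estimate, with $r\to\infty$, shows that it is unique up to a factor. It is therefore homogeneous and invariant under the translations that preserve the cone. Such functions go back to [26].

**(A6) Costabel's domain** ([7, Sections 3 and 4], building on a construction of Filonov). For every $d\ge2$ there is a bounded $C^1$ domain $\Omega\subseteq\mathbb R^d$ with the following property. If $1<\varrho<\infty$ and $1+1/\varrho<r<2$, then every $v\in W^r_\varrho(\Omega)\cap W^1_{\varrho,0}(\Omega)$ satisfies $\nabla v=0$ on $\partial\Omega$ in the sense of traces.
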